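\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\Gab}{G^{\mathrm{ab}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Full Spectrum for Maximal Abelian Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05C50, 47A10, 81Q10, 81Q35.}
\keywords{Spectral gaps, periodic graph operators, maximal abelian cover, full spectrum property.}

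\begin{document}

\begin{abstract}
For any finite connected graph with real edge weights and potential, we show that the spectrum of every cover is contained in the spectrum of the maximal abelian cover. As a corollary, we prove the full spectrum conjecture of Higuchi and Shirai: if the graph has no vertex of degree one, then the normalized Laplacian on its maximal abelian cover has spectrum $[0,2]$.
\end{abstract}

\maketitle

\section{Introduction and main result}

Spectral gaps are the energy ranges in which waves cannot propagate through a periodic medium. They separate insulators from conductors, and deciding whether a given crystal has one is a basic problem in the theory of periodic operators \cite{Ku}.

This paper concerns the maximal abelian cover $\Gab$ of a finite graph $G$. It is the largest connected $\ZZ^d$-periodic graph with quotient $G$. The square, honeycomb and diamond lattices are examples, and these covers are central objects of topological crystallography \cite{Su}. Their Floquet matrices are exactly the magnetic operators on $G$ \cite{HS1}.

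Much has recently been learned about periodic graph operators, including the generic absence of flat bands \cite{FL,FK}, the generic irreducibility of Bloch varieties \cite{FL2}, and the structure of band edges \cite{DKS,BCCM,FS}. For maximal abelian covers the point spectrum is now understood. Following Higuchi and Nomura \cite{HN}, it was characterized by Li, Magee, Sabri and Thomas \cite{LMST}, and Spier \cite{Sp} showed that it coincides with the point spectrum of the universal cover.

Less is known about gaps. A graph has the \emph{full spectrum property} if its normalized Laplacian has spectrum $[0,2]$. Higuchi and Shirai \cite{HS2} made the following conjecture, which we state in our notation.

\begin{quote}
\textbf{Full spectrum conjecture.} \textit{If a finite connected graph $G$ has no vertex of degree one, then $\Gab$ has the full spectrum property.}
\end{quote}

The conjecture is known when all degrees are even and for certain regular graphs of odd degree \cite{HS2,HN}. Fabila-Carrasco, Lled\'o and Post \cite{FLP} treated graphs with first Betti number one. As far as we know, the general case has remained open. We prove it.

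\begin{Theorem}\label{Thm:intro}
Let $G$ be a finite connected graph, with loops and multiple edges allowed, in which every vertex has degree at least two. Then the normalized Laplacian on $\Gab$ has spectrum $[0,2]$.
\end{Theorem}

Theorem~\ref{Thm:intro} comes from a result that has no hypothesis on the graph.

\begin{Theorem}\label{Thm:intro2}
For any finite connected graph $G$ with real edge weights and potential, the spectrum of the lifted operator on any cover of $G$ is contained in its spectrum on $\Gab$.
\end{Theorem}

In particular, a gap of $\Gab$ is a gap of the universal cover and of every finite cover. Precise and more general statements are Theorems~\ref{Thm:Incl} and~\ref{Thm:Full}. We also show that there are no gaps for metric graphs without leaves, whatever the edge lengths (Theorem~\ref{Thm:Metric}). For graphs that may have leaves, we describe the spectrum of $\Gab$ by a semidefinite feasibility problem (Theorem~\ref{Thm:SDP}).

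The scheme of the proof resembles that of Faust and Liu on flat bands \cite{FL}. They show that a flat band of a generic operator is inherited by a graph with fewer vertices, and they complete an induction on the number of vertices with a resultant computed on a spanning tree. We use their resultant computation in Step 1. Our induction concerns a gap in place of a flat band, and rests on a second variation at the edge of the gap. The steps are as follows.

\begin{itemize}
\item[Step 1] We use the resultant to choose a generic labeling, for which eigenvectors of connected signed subgraphs have no zeros. See Section~\ref{Sec:Res}.
\item[Step 2] We derive first and second order conditions on a Floquet eigenvector $f$ at the edge of a gap. See Section~\ref{Sec:Var}.
\item[Step 3] We delete the support of $f$ together with its neighbors, and show that the remaining graph inherits the gap. See Section~\ref{Sec:Inherit}.
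\item[Step 4] On the support of $f$, we bound the number of eigenvalues below the gap, for all unitary connections at once. See Section~\ref{Sec:Support}.
\item[Step 5] We complete the induction in Section~\ref{Sec:Proof}. In Section~\ref{Sec:Appl} we deduce Theorem~\ref{Thm:intro2}, and obtain Theorem~\ref{Thm:intro} by writing down a connection of rank two with a prescribed eigenvalue.
\end{itemize}

Several ingredients have close predecessors. Step 4 uses the argument behind the nodal--magnetic theorem of Berkolaiko \cite{Be} and Colin de Verdi\`ere \cite{CdV}. The splitting of the graph in Step 3, and the planar polygons at the zeros of $f$, appear in the study of critical points of magnetic eigenvalues by Alon and Goresky \cite{AG} and by Alon, Berkolaiko and Goresky \cite{ABG}. The use of second order information to bound a band globally is the theme of \cite{BCCM}. For bipartite graphs with equal parts, zero potential and energy zero, Theorem~\ref{Thm:intro2} follows from the theorem of Camion and Hoffman \cite{CH} on equimodular matrices. We prove all that we need of these results below.

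\section{Background and Main Results}\label{Sec:Background}

\subsection{Graphs, Covers and Their Operators}
A graph $G=(V,E)$ has a vertex set $V$ and a set $E$ of oriented edges. An edge $e$ has an origin $o(e)$, a terminus $t(e)$ and a reversal $\bar e\neq e$, with $\bar{\bar e}=e$ and $o(\bar e)=t(e)$. Loops and multiple edges are allowed. Put $E_v=\{e: o(e)=v\}$ and $\deg v=|E_v|$. We fix a set $E^+$ containing one edge from each pair $\{e,\bar e\}$. Throughout, $G$ is finite and $n=|V|$.

A \emph{labeling} $(q,w)$ consists of a potential $q\colon V\to\RR$ and weights $w\colon E\to\RR$ with $w_{\bar e}=w_e$. A \emph{cover} of $G$ is a graph $X$ with a surjective morphism $X\to G$ that is bijective on the edges leaving each vertex. The labeling lifts to $X$ and defines a bounded self-adjoint operator on $\ell^2$ of the vertices of $X$,
\[
(H_Xf)(x)=q_xf(x)+\sum_{e:\,o(e)=x}w_ef(t(e)).
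\]
For connected $G$, the \emph{maximal abelian cover} $\Gab$ is the quotient of the universal cover by the commutator subgroup of $\pi_1(G)$. It is $\ZZ^d$-periodic with $d=|E^+|-n+1$.

Given conductances $\mu_e=\mu_{\bar e}>0$, put $m_v=\sum_{e\in E_v}\mu_e$. The \emph{normalized Laplacian} of a cover $X$ is $\Delta_X=I-H_X$ for the labeling
\begin{equation}\label{eq:normalized}
q=0,\qquad w_e=\frac{\mu_e}{\sqrt{m_{o(e)}m_{t(e)}}}.
\end{equation}
Its spectrum lies in $[0,2]$. Theorem~\ref{Thm:intro} refers to the case $\mu\equiv1$.

\subsection{Connections and Floquet Theory}
A \emph{connection} $U$ on a complex Hilbert space $\K$ assigns to each edge a unitary operator $U_e$ on $\K$, with $U_{\bar e}=U_e^*$. Its \emph{rank} is $\dim\K$. It defines a self-adjoint operator on $\K^V$,
\begin{equation}\label{eq:HU}
(H(U)f)(v)=q_vf(v)+\sum_{e\in E_v}w_eU_ef(t(e)).
\end{equation}
If $X$ covers a connected graph $G$, identify all fibers with one set $F$. Lifting an edge then permutes $F$, so $H_X=H(U)$ for a connection on $\ell^2(F)$.

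Connections of rank one are denoted by $z$. They form a torus $\TT_G$. For $\phi\colon V\to\CC$ with $|\phi|=1$, the \emph{gauge transformation}
\[
z_e\mapsto\overline{\phi(o(e))}\,z_e\,\phi(t(e)),\qquad f\mapsto\bar\phi f
\]
replaces $H(z)$ by a unitarily equivalent matrix. If $G$ is connected, it can be used to make $z=1$ on a spanning tree. The remaining $d$ phases are the Floquet multipliers of $\Gab$, and $H(z)$ is the Floquet matrix. Floquet theory \cite{HS1,HN} therefore gives
\begin{equation}\label{eq:Floquet}
\sigma(H_{\Gab})=\Sigma:=\bigcup_{z\in\TT_G}\sigma(H(z)).
\end{equation}
The set $\Sigma$ is compact.

\begin{Example}\label{Ex:gaps}
Let $G$ consist of a loop and one pendant edge, with $\mu\equiv1$. Then $\Gab$ is a comb, and after a gauge transformation
\[
H(z)=\begin{pmatrix}(z+\bar z)/3&1/\sqrt3\\ 1/\sqrt3&0\end{pmatrix},\qquad
\Sigma=[-1,-\tfrac13]\cup[\tfrac13,1].
\]
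So a vertex of degree one can open a gap.

Next let $G$ have two vertices joined by three edges, so that $\Gab$ is the honeycomb lattice. The eigenvalues of $H(z)$ are $\pm|\mu_1z_1+\mu_2z_2+\mu_3z_3|/(\mu_1+\mu_2+\mu_3)$. There is a gap exactly when one conductance exceeds the sum of the other two. \hfill$\diamond$
\end{Example}

\subsection{Precise formulation of the main results}
In the next four theorems $G$ is finite and connected.

\begin{Theorem}\label{Thm:Incl}
For every labeling and every connection $U$, of finite or infinite rank,
\[
\sigma(H(U))\subseteq\sigma(H_{\Gab}).
\]
Moreover, if $\lambda\notin\Sigma$, the matrices $H(z)$ have $k$ eigenvalues below $\lambda$, and $U$ has finite rank $N$, then $H(U)$ has exactly $kN$ eigenvalues below $\lambda$.
\end{Theorem}

\begin{Theorem}\label{Thm:Full}
Suppose that $G$ has at least one edge and that $2\mu_e\leq m_{o(e)}$ for all $e\in E$. Then $\sigma(\Delta_{\Gab})=[0,2]$.
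\end{Theorem}

Theorem~\ref{Thm:Incl} contains Theorem~\ref{Thm:intro2}. For $\mu\equiv1$ the hypothesis of Theorem~\ref{Thm:Full} says that all degrees are at least two, so it contains Theorem~\ref{Thm:intro}. By Example~\ref{Ex:gaps}, the constant $2$ cannot be lowered.

\begin{Theorem}\label{Thm:Metric}
Suppose that all degrees are at least two, and give the edges arbitrary lengths $\ell_e=\ell_{\bar e}>0$. On the metric graph $\Gab$, the operator $-d^2/dx^2$ with continuity and Kirchhoff conditions at the vertices has spectrum $[0,\infty)$.
\end{Theorem}

\begin{Theorem}\label{Thm:SDP}
Fix a labeling and $\lambda\in\RR$. Then $\lambda\in\sigma(H_{\Gab})$ if and only if there are real positive semidefinite matrices $Y_v$, $v\in V$, indexed by $\{*\}\cup E_v$, such that
\begin{enumerate}
\item $(q_v-\lambda)Y_v(*,\cdot)+\sum_{e\in E_v}w_eY_v(e,\cdot)=0$ for all $v\in V$;
\item $Y_{o(e)}(e,e)=Y_{t(e)}(*,*)$ and $Y_{o(e)}(*,e)=Y_{t(e)}(*,\bar e)$ for all $e\in E$;
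\item $\sum_vY_v(*,*)=1$.
\end{enumerate}
\end{Theorem}

\section{Basics of Hermitian forms and notation}\label{Sec:Basics}

\subsection{The Index}
Inner products and Hermitian forms are linear in the second argument. Let $\Phi$ be a Hermitian form on a finite-dimensional real or complex space. A subspace is \emph{negative} if $\Phi$ is negative definite on it. The \emph{index} $\ind\Phi$ is the largest dimension of a negative subspace, and a negative subspace of that dimension is \emph{maximal}. For a Hermitian matrix $M$, these terms refer to the form $\langle\cdot,M\cdot\rangle$. Thus $\ind M$ is the number of negative eigenvalues. We write $\lambda_1(M)\le\lambda_2(M)\le\cdots$ for the eigenvalues.

\begin{Lemma}\label{Lem:forms}
\begin{enumerate}
\item Pulling a form back by a linear map does not increase its index. Restricting it to a subspace of codimension $c$ lowers the index by at most $c$.
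\item A limit of forms of index at most $k$ has index at most $k$.
\item If $\N$ is negative, then $\Phi$ has index $\ind\Phi-\dim\N$ on the $\Phi$-orthogonal complement of $\N$. In particular, $\N$ lies in a maximal negative subspace.
\item If $\N$ is maximal negative and $g$ is $\Phi$-orthogonal to $\N$, then $\Phi(g,g)\geq0$. Equality implies $\Phi(\cdot,g)=0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (1) follows from the definition. Part (2) holds because negative definiteness on a fixed subspace is an open condition. Since $\Phi$ is nondegenerate on $\N$, the space is the direct sum of $\N$ and its $\Phi$-orthogonal complement. This gives (3). In (4), the form is positive semidefinite on that complement, and the Cauchy--Schwarz inequality gives the last assertion.
\end{proof}

\subsection{Induced Graphs, Signings and One-Forms}
For $T\subseteq V$, the \emph{induced graph} $G_T$ has vertex set $T$ and edge set $E(T)=\{e: o(e),t(e)\in T\}$. Put $E^+(T)=E^+\cap E(T)$. Labelings and connections restrict to $G_T$, and we write $H_T(U)$ for the resulting operator. It is the compression of $H(U)$ to $\K^T$. Functions on $T$ are extended by zero to $V$.

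A \emph{signing} is a connection of rank one with values $\pm1$. A \emph{one-form} is a function $\theta\colon E\to\RR$ with $\theta_{\bar e}=-\theta_e$.

\begin{Definition}\label{Def:generic}
A labeling is \emph{generic} if all weights are nonzero and the following holds. For every $T\subseteq V$ with $G_T$ connected and every signing $s$ of $G_T$, no eigenvector of $H_T(s)$ vanishes at a vertex of $T$. \hfill$\diamond$
\end{Definition}

Adding a constant to the potential preserves genericity.

\subsection{Summary of Notation and Reformulation of the Main Theorem}
A labeled graph has \emph{constant index $k$} if $\ind H(z)=k$ for all $z\in\TT_G$. This happens when $0$ lies in a gap of $\Sigma$ or is the upper endpoint of a gap. All the results of Section~\ref{Sec:Background} will follow from the next theorem, in which $G$ need not be connected.

\begin{Theorem}\label{Thm:Main}
If a finite labeled graph has constant index $k$, then $\ind H(U)\leq kN$ for every connection $U$ of finite rank $N$.
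\end{Theorem}

The following notation is used in Sections~\ref{Sec:Var}--\ref{Sec:Proof}.
\begin{enumerate}
\item A \emph{null pair} $(z,f)$ consists of $z\in\TT_G$ and $f\in\CC^V\setminus\{0\}$ with $H(z)f=0$. It is \emph{normalized} if $f\geq0$. A gauge transformation makes any null pair normalized.
\item $S=\{v: f(v)\neq0\}$ is the support of $f$.
\item $B$ is the set of vertices outside $S$ that have a neighbor in $S$.
\item $R=V\setminus(S\cup B)$. No edge joins $S$ to $R$.
\item $k_S=\ind H_S(z)$.
\item For a one-form $\theta$, define $\eta_\theta\in\CC^V$ and $\gamma_\theta\in\RR$ by
\begin{equation}\label{eq:etagamma}
\begin{split}
\eta_\theta(v)&=i\sum_{e\in E_v}w_ez_e\theta_ef(t(e)),\\
\gamma_\theta&=-\sum_{e\in E^+}w_e\theta_e^2\,\re\bigl(z_e\overline{f(o(e))}f(t(e))\bigr).
\end{split}
\end{equation}
\item In Sections~\ref{Sec:Var}--\ref{Sec:Support}, the labeling is generic and has constant index $k$.
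\end{enumerate}

\section{On the Resultant of a Signed Graph}\label{Sec:Res}

\begin{Theorem}\label{Thm:Generic}
Generic labelings are dense in the space of all labelings.
\end{Theorem}

For a fixed signing $s$, put $D_T(\lambda)=\det(\lambda-H_T(s))$ and $D_\emptyset=1$. The following lemma is a finite-graph version of \cite[Theorem~8.1]{FL}, with the same proof.

\begin{Lemma}\label{Lem:tree}
Let $T$ be the vertex set of a signed tree with nonzero weights, and let $v\in T$. For some potential, $D_T$ and $D_{T\setminus\{v\}}$ have no common root.
\end{Lemma}
\begin{proof}
We use induction on $|T|$. The case $|T|=1$ is clear. Let $T_1,\dots,T_r$ be the components of $T\setminus\{v\}$, where $T_j$ is joined to $v$ at $v_j$ by an edge of weight $w_j$. Then $D_{T\setminus\{v\}}=\prod_jD_{T_j}$, and
\[
D_T=(\lambda-q_v)\prod_{j}D_{T_j}-\sum_{j}w_j^2\,D_{T_j\setminus\{v_j\}}\prod_{l\neq j}D_{T_l}.
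\]
By induction, choose the potential on each $T_j$ so that $D_{T_j}$ and $D_{T_j\setminus\{v_j\}}$ have no common root. Then add a constant to the potential on each $T_j$, so that $D_{T_1},\dots,D_{T_r}$ are pairwise coprime. At a root of $D_{T_j}$, exactly one term in the formula for $D_T$ is nonzero.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Generic}]
Fix $T$ with $G_T$ connected, a signing $s$ of $G_T$, and $v\in T$. If an eigenvector of $H_T(s)$ vanishes at $v$, then it is an eigenvector of $H_{T\setminus\{v\}}(s)$ with the same eigenvalue. In that case $\Res(D_T,D_{T\setminus\{v\}})=0$.

Both polynomials are monic, so this resultant is a polynomial in $(q,w)$ that vanishes exactly when they have a common root. It is not identically zero: set the weights equal to $1$ on a spanning tree of $G_T$ and to $0$ elsewhere, and apply Lemma~\ref{Lem:tree}. There are finitely many triples $(T,s,v)$. Hence the labelings that are not generic lie in a proper algebraic set.
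\end{proof}

\section{Variations at the Edge of a Gap}\label{Sec:Var}

\begin{Theorem}\label{Thm:Var}
Let $(z,f)$ be a null pair.
\begin{enumerate}
\item For every edge $e$, the number $z_e\overline{f(o(e))}f(t(e))$ is real.
\item Let $\N$ be a maximal negative subspace for $H(z)$, and let $\theta$ be a one-form with $\eta_\theta\perp\N$. Then $\gamma_\theta\geq0$, and $\gamma_\theta=0$ implies $\eta_\theta=0$.
\end{enumerate}
\end{Theorem}
\begin{proof}
For a one-form $\theta$ and $\tau\in\RR$, let $M_\tau$ be the matrix \eqref{eq:HU} of the connection $z_e\exp(i\tau\theta_e)$. Every $M_\tau$ has index $k$. Since $M_0f=0$, Taylor expansion gives
\begin{equation}\label{eq:Taylor}
M_\tau f=\tau\eta_\theta+O(\tau^2),\qquad
\langle f,M_\tau f\rangle=\beta_\theta\tau+\gamma_\theta\tau^2+O(\tau^3),
\end{equation}
where
\[
\beta_\theta=-2\sum_{e\in E^+}w_e\theta_e\im\bigl(z_e\overline{f(o(e))}f(t(e))\bigr).
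\]

Suppose that (1) fails. The weights are nonzero, so we can choose $\theta$ with $\beta_\theta<0$. For $\tau>0$, consider the form
\[
(h,\alpha)\longmapsto\bigl\langle h+\alpha\tau^{-1/2}f,\,M_\tau(h+\alpha\tau^{-1/2}f)\bigr\rangle
\]
on $\CC^V\oplus\CC$. It has index at most $k$ by Lemma~\ref{Lem:forms}(1). By \eqref{eq:Taylor}, it converges as $\tau\downarrow0$ to $\langle h,M_0h\rangle+\beta_\theta|\alpha|^2$, which has index $k+1$. This contradicts Lemma~\ref{Lem:forms}(2) and proves (1).

Now $\beta_\theta=0$ for all $\theta$. Repeat the construction with $\tau^{-1}$ in place of $\tau^{-1/2}$. The limit is the form $\Phi$ with quadratic expression
\[
\langle h,M_0h\rangle+2\re\bigl(\alpha\langle h,\eta_\theta\rangle\bigr)+\gamma_\theta|\alpha|^2,
\]
and $\ind\Phi\leq k$. Hence $\N\oplus0$ is a maximal negative subspace for $\Phi$. If $\eta_\theta\perp\N$, then $(0,1)$ is $\Phi$-orthogonal to it. By Lemma~\ref{Lem:forms}(4) we get $\gamma_\theta\geq0$, and equality forces $\langle h,\eta_\theta\rangle=0$ for all $h$.
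\end{proof}

By part (1), if $(z,f)$ is normalized then $z$ restricts to a signing of $G_S$.

\section{The Inheritance of Gaps}\label{Sec:Inherit}

\begin{Theorem}\label{Thm:Inherit}
Let $(z,f)$ be a normalized null pair. Then $G_R$ has constant index $k-|B|-k_S$.
\end{Theorem}

The proof uses two lemmas, both for a normalized null pair $(z,f)$. The first is the only place where the eigenvector condition of Definition~\ref{Def:generic} is needed.

\begin{Lemma}\label{Lem:polygon}
For every $\xi\in\CC^B$ there is a one-form $\theta$, supported on the edges between $B$ and $S$, with $\eta_\theta=\xi$ and $\gamma_\theta=0$.
\end{Lemma}
\begin{proof}
Fix $v\in B$. For the edges $e$ from $v$ to $S$, put $a_e=w_ez_ef(t(e))$. These numbers are nonzero, and their sum is $(H(z)f)(v)=0$. We claim that they span $\CC$ over $\RR$.

Otherwise they lie on a line $\zeta\RR$ with $|\zeta|=1$, and $\bar\zeta z_e=\pm1$ for each such $e$. Define a signing $s$ of $G_{S\cup\{v\}}$ as follows. Let $s=z$ on $E(S)$, let $s_e=s_{\bar e}=\bar\zeta z_e$ for $e$ from $v$ to $S$, and let $s=1$ on the loops at $v$. Then
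\[
H_{S\cup\{v\}}(s)f=0.
\]
Indeed, the equations at vertices of $S$ are those of $H(z)f=0$, since $f$ vanishes outside $S$, and the equation at $v$ is $\bar\zeta\sum_ea_e=0$.

Let $T$ be the connected component of $v$ in $G_{S\cup\{v\}}$. It meets $S$, so $f|_T$ is an eigenvector of $H_T(s)$. It vanishes at $v$, which contradicts genericity. The claim follows.

We can therefore choose real numbers $\theta_e$ on the edges from $v$ to $S$ with $i\sum_e\theta_ea_e=\xi(v)$. Do this for each $v\in B$, put $\theta_{\bar e}=-\theta_e$, and let $\theta$ vanish on all other edges. Then $\eta_\theta=\xi$ on $B$. For $u\notin B$, each term of $\eta_\theta(u)$ has $\theta_e=0$ or $f(t(e))=0$. Finally, $\gamma_\theta=0$ because $f$ vanishes at one end of each edge that carries $\theta$.
\end{proof}

\begin{Lemma}\label{Lem:onto}
Let $\N_S\subseteq\CC^S$ and $\N_R\subseteq\CC^R$ be maximal negative subspaces for $H_S(z)$ and $H_R(z)$. There is a maximal negative subspace $\N$ for $H(z)$ such that the restriction map $\N\to\CC^B$ is surjective with kernel $\N_S\oplus\N_R$.
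\end{Lemma}
\begin{proof}
No edge joins $S$ to $R$, so $H_{S\cup R}(z)=H_S(z)\oplus H_R(z)$. Hence $\N_S\oplus\N_R$ is maximal negative for $H_{S\cup R}(z)$. By Lemma~\ref{Lem:forms}(3), it lies in a maximal negative subspace $\N$ for $H(z)$. The kernel of the restriction map is negative for $H_{S\cup R}(z)$ and contains $\N_S\oplus\N_R$, so the two are equal.

If the map is not surjective, there is a nonzero $\xi\in\CC^B$ with $\xi\perp\N$. Lemma~\ref{Lem:polygon} gives a one-form $\theta$ with $\eta_\theta=\xi$ and $\gamma_\theta=0$. This contradicts Theorem~\ref{Thm:Var}(2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Inherit}]
Let $z'$ be any connection of rank one on $G_R$, and extend it to $G$ by putting $z'=z$ outside $E(R)$. Since $f$ vanishes on $R$, the pair $(z',f)$ is again a normalized null pair. It has the same sets $S$, $B$ and $R$, and $H_S(z')=H_S(z)$. Applying Lemma~\ref{Lem:onto} to $(z',f)$ and counting dimensions, we get
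\[
k=|B|+k_S+\ind H_R(z').\qedhere
\]
\end{proof}

\section{The Index on the Support}\label{Sec:Support}

\begin{Theorem}\label{Thm:Support}
Let $(z,f)$ be a normalized null pair. Then $\ind H_S(U)\leq k_SN$ for every connection $U$ of finite rank $N$.
\end{Theorem}

Recall that $f>0$ on $S$ and that $z_e=\pm1$ on $E(S)$. For $e\in E(S)$, put
\[
c_e=c_{\bar e}=-w_ez_ef(o(e))f(t(e))\in\RR.
\]
Let $\nu$ be the number of edges $e\in E^+(S)$ with $c_e<0$.

\begin{Lemma}\label{Lem:ground}
For every connection $U$ on $\K$ and every $g\in\K^S$,
\begin{equation}\label{eq:ground}
\langle fg,H_S(U)fg\rangle=\sum_{e\in E^+(S)}c_e\,\bigl\|g(o(e))-z_eU_eg(t(e))\bigr\|^2.
\end{equation}
\end{Lemma}
\begin{proof}
Multiplying $(H(z)f)(v)=0$ by $f(v)$ gives $q_vf(v)^2=\sum_{e\in E_v\cap E(S)}c_e$ for $v\in S$. So the potential contributes
\[
\sum_{e\in E^+(S)}c_e\bigl(\|g(o(e))\|^2+\|g(t(e))\|^2\bigr)
\]
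to the left side of \eqref{eq:ground}. Since $z_e^2=1$, the edges $e$ and $\bar e$ together contribute $-2c_e\re\langle g(o(e)),z_eU_eg(t(e))\rangle$. Adding these terms gives the right side.
\end{proof}

\begin{Lemma}\label{Lem:nodal}
We have $\nu\leq k_S$.
\end{Lemma}
\begin{proof}
On the real space of one-forms supported in $E(S)$, define
\[
Q(\theta,\theta')=\sum_{e\in E^+(S)}c_e\theta_e\theta'_e.
\]
Its index is $\nu$. For $g\in\RR^S$, put $(dg)_e=g(o(e))-g(t(e))$ on $E(S)$. Taking $U=z$ in \eqref{eq:ground} gives
\[
\langle fg,H_S(z)fg\rangle=Q(dg,dg).
\]
The matrix $H_S(z)$ is real. Hence there is a subspace $W\subseteq\RR^S$ of dimension $k_S$ such that the complex span $\N_S$ of $fW$ is maximal negative for $H_S(z)$. Then $dW$ is a $Q$-negative subspace of dimension $k_S$.

Suppose that $\nu>k_S$. By Lemma~\ref{Lem:forms}(3), there is a one-form $\theta$ supported in $E(S)$ with $Q(dW,\theta)=0$ and $Q(\theta,\theta)<0$. By \eqref{eq:etagamma},
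\[
\gamma_\theta=Q(\theta,\theta)<0.
\]
The vector $\eta_\theta$ is supported in $S$, and for $g\in W$,
\[
\langle fg,\eta_\theta\rangle=-i\sum_{e\in E(S)}g(o(e))\,c_e\theta_e=-i\,Q(dg,\theta)=0.
\]
So $\eta_\theta$ is orthogonal to $\N_S$.

Choose $\N_R$ and $\N$ as in Lemma~\ref{Lem:onto}. The linear functional $h\mapsto\langle\eta_\theta,h\rangle$ on $\N$ vanishes on $\N_S\oplus\N_R$, so it factors through restriction to $B$. Thus there is $\xi\in\CC^B$ with $\eta_\theta+\xi\perp\N$. Let $\theta'$ be the one-form given by Lemma~\ref{Lem:polygon} for this $\xi$. The supports of $\theta$ and $\theta'$ are disjoint, and therefore
\[
\eta_{\theta+\theta'}=\eta_\theta+\xi\perp\N,\qquad
\gamma_{\theta+\theta'}=\gamma_\theta+\gamma_{\theta'}=\gamma_\theta<0.
\]
This contradicts Theorem~\ref{Thm:Var}(2).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Support}]
The map $g\mapsto fg$ is a bijection of $\K^S$. By \eqref{eq:ground}, the form of $H_S(U)$ is a pullback of the form $\sum_ec_e\|x_e\|^2$ on $\K^{E^+(S)}$, whose index is $\nu N$. The theorem follows from Lemma~\ref{Lem:forms}(1) and Lemma~\ref{Lem:nodal}.
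\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

\begin{proof}
We use induction on $n$. The statement is trivial if $k=n$, which includes the case $n=0$. Assume that it holds for all graphs with fewer than $n$ vertices. Let $G$ have $n$ vertices and constant index $k<n$, and suppose that $\ind H(U)>kN$ for some connection $U$ of rank $N$.

We first move to a generic labeling that has a null pair. Since $\TT_G$ is compact, there is $\delta>0$ such that
\[
\lambda_{kN+1}(H(U))<-3\delta,\qquad \lambda_k(H(z))<-3\delta\quad\text{for all }z.
\]
Here and below, conditions on $\lambda_k$ are omitted if $k=0$. By Theorem~\ref{Thm:Generic}, there is a generic labeling whose operators $H'(\cdot)$ differ from $H(\cdot)$ by at most $\delta$ in norm, for every connection. Put
\[
\lambda_*=\min_{z\in\TT_G}\lambda_{k+1}(H'(z)),\qquad H''=H'-\lambda_*.
\]
Since $\lambda_{k+1}(H(z))\geq0$ for all $z$, we have $\lambda_*\geq-\delta$. Hence $H''(\cdot)\leq H(\cdot)+2\delta$, and it follows that
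\[
\ind H''(U)>kN,\qquad \lambda_k(H''(z))<0\leq\lambda_{k+1}(H''(z))\quad\text{for all }z.
\]
The last inequality is an equality for some $z$. So the labeling of $H''$ is generic, has constant index $k$, and has a null pair. We rename $H''$ as $H$ and fix a normalized null pair $(z,f)$.

The set $S$ is not empty, so $|R|<n$. By Theorem~\ref{Thm:Inherit} and the induction hypothesis,
\[
\ind H_R(U)\leq(k-|B|-k_S)N.
\]
By Theorem~\ref{Thm:Support}, $\ind H_S(U)\leq k_SN$. The subspace $\K^{S\cup R}$ has codimension $|B|N$ in $\K^V$, and the compression of $H(U)$ to it is $H_S(U)\oplus H_R(U)$. Lemma~\ref{Lem:forms}(1) now gives
\[
\ind H(U)\leq|B|N+k_SN+(k-|B|-k_S)N=kN.
\]
This contradiction completes the induction.
\end{proof}

\section{Proofs of Theorems~\ref{Thm:Incl}--\ref{Thm:SDP}}\label{Sec:Appl}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Incl}]
{\bf Case 1:} $U$ has finite rank $N$.

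Let $\lambda\in\RR\setminus\Sigma$, and choose $\varepsilon>0$ with $[\lambda-\varepsilon,\lambda+\varepsilon]\cap\Sigma=\emptyset$. Since $\TT_G$ is connected, the number $k$ of eigenvalues of $H(z)$ below $\lambda$ does not depend on $z$. The labeling $(q-\lambda-\varepsilon,w)$ therefore has constant index $k$, and the labeling $(\lambda-\varepsilon-q,-w)$ has constant index $n-k$.

By Theorem~\ref{Thm:Main}, $H(U)$ has at most $kN$ eigenvalues below $\lambda+\varepsilon$, and at most $(n-k)N$ eigenvalues above $\lambda-\varepsilon$. Each of its $nN$ eigenvalues is counted at least once here, and those in $(\lambda-\varepsilon,\lambda+\varepsilon)$ are counted twice. So this interval contains no eigenvalue, and exactly $kN$ eigenvalues lie below it.

{\bf Case 2:} $U$ has infinite rank.

We use a standard reduction to finite dimensions (compare Choi \cite{Choi}). Let $\lambda\in\sigma(H(U))$ and $\varepsilon>0$. Choose a unit vector $f$ with $\|(H(U)-\lambda)f\|<\varepsilon$. Let $\K_0$ be the finite-dimensional span of the vectors $f(v)$, $v\in V$, and $U_ef(t(e))$, $e\in E$.

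For $e\in E^+$, the operator $U_e$ maps the span of $f(t(e))$ and $U_{\bar e}f(o(e))$ isometrically into $\K_0$. Extend this isometry to a unitary operator $U'_e$ on $\K_0$, and put $U'_{\bar e}=(U'_e)^*$. Then $U'_ef(t(e))=U_ef(t(e))$ for all $e\in E$, so $H(U')f=H(U)f$. Hence $H(U')$ has an eigenvalue within $\varepsilon$ of $\lambda$, and by Case 1 this eigenvalue lies in $\Sigma$. Since $\Sigma$ is closed, $\lambda\in\Sigma$.

In both cases the theorem follows from \eqref{eq:Floquet}.
\end{proof}

The next two proofs use one family of connections on $\CC^2$. Given unit complex numbers $\omega_e$, $e\in E$, and real angles $\kappa_e=\kappa_{\bar e}$, put
\begin{equation}\label{eq:ranktwo}
U_e=\begin{pmatrix}1&0\\0&\omega_e\end{pmatrix}
\begin{pmatrix}\cos\kappa_e&\sin\kappa_e\\ \sin\kappa_e&-\cos\kappa_e\end{pmatrix}
\begin{pmatrix}1&0\\0&\overline{\omega_{\bar e}}\end{pmatrix}.
\end{equation}
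Each $U_e$ is unitary, $U_{\bar e}=U_e^*$, and
\begin{equation}\label{eq:firstcolumn}
U_e\binom10=\binom{\cos\kappa_e}{\omega_e\sin\kappa_e}.
\end{equation}
No relation between $\omega_e$ and $\omega_{\bar e}$ is required, so these numbers can be chosen separately at each vertex.

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Full}]
At each vertex $v$, none of the numbers $\mu_e$, $e\in E_v$, exceeds the sum of the others. They are therefore the side lengths of a closed, possibly degenerate, planar polygon. That is, there are unit complex numbers $\omega_e$ with
\[
\sum_{e\in E_v}\mu_e\omega_e=0\qquad\text{for all }v\in V.
\]
When $\mu\equiv1$, one can take the roots of unity of order $\deg v$.

Fix $\kappa\in[0,\pi]$, and let $U$ be the connection \eqref{eq:ranktwo} with all angles equal to $\kappa$. Put $f(v)=\sqrt{m_v}\binom10$. By \eqref{eq:normalized} and \eqref{eq:firstcolumn},
\[
(H(U)f)(v)=\frac1{\sqrt{m_v}}\sum_{e\in E_v}\mu_e\binom{\cos\kappa}{\omega_e\sin\kappa}=\cos\kappa\cdot f(v).
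\]
Theorem~\ref{Thm:Incl} gives $\cos\kappa\in\sigma(H_{\Gab})$. Hence $\sigma(H_{\Gab})=[-1,1]$ and $\sigma(\Delta_{\Gab})=[0,2]$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:Metric}]
Let $r>0$ satisfy $\sin(r\ell_e)\neq0$ for all $e$. Consider the labeling
\[
w_e=\frac1{\sin(r\ell_e)},\qquad q_v=-\sum_{e\in E_v}\cot(r\ell_e).
\]
Since all degrees are at least two, we can choose unit complex numbers $\omega_e$ with $\sum_{e\in E_v}\omega_e=0$ for every $v$. Take $\kappa_e=r\ell_e$ in \eqref{eq:ranktwo}. By \eqref{eq:firstcolumn}, $H(U)$ annihilates the constant function $\binom10$. By Theorem~\ref{Thm:Incl} and \eqref{eq:Floquet}, some $H(z)$ is singular. A null vector of $H(z)$ lifts to a nonzero Bloch function $u$ on the vertices of $\Gab$, with unimodular multipliers, that solves $H_{\Gab}u=0$ pointwise.

Extend $u$ to each edge $e\cong[0,\ell_e]$ by
\[
u_e(x)=\frac{u(o(e))\sin(r(\ell_e-x))+u(t(e))\sin(rx)}{\sin(r\ell_e)}.
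\]
The extension is continuous and solves $-u''=r^2u$ on each edge. The sum of its outgoing derivatives at a vertex is $r$ times the value of $H_{\Gab}u$ there, which is zero. By Floquet theory for periodic metric graphs \cite[Chapter~4]{BK}, the existence of such a Bloch solution implies that $r^2$ is in the spectrum. These values $r^2$ are dense in $[0,\infty)$, and the spectrum is a closed subset of $[0,\infty)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Thm:SDP}]
Suppose that $H(z)f=\lambda f$ with $\|f\|=1$. At a vertex $v$, put $y_*=f(v)$ and $y_e=z_ef(t(e))$ for $e\in E_v$. The matrices $Y_v(a,b)=\re(\overline{y_a}\,y_b)$ are positive semidefinite and satisfy (1)--(3).

Conversely, suppose that matrices $Y_v$ are given, and let $N=1+\max_v\deg v$. Write $Y_v$ as the Gram matrix of vectors $f(v)$ and $y_e$, $e\in E_v$, in $\RR^N$. By (1),
\[
(q_v-\lambda)f(v)+\sum_{e\in E_v}w_ey_e=0.
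\]
By (2), the ordered pairs $(f(t(e)),y_{\bar e})$ and $(y_e,f(o(e)))$ have the same Gram matrix. For $e\in E^+$, choose an orthogonal matrix $U_e$ that sends the first pair to the second, and put $U_{\bar e}=U_e^*$. Then $U_ef(t(e))=y_e$ for all $e\in E$, so $H(U)f=\lambda f$. By (3), $f\neq0$. Theorem~\ref{Thm:Incl} gives $\lambda\in\sigma(H_{\Gab})$.
\end{proof}

\end{document}
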